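\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ch}{\operatorname{ch}}
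\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Quantum line bundle cohomology and Diophantine equations]{Cohomology of line bundles for quantum groups at roots of unity and Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Borel--Weil--Bott problem for quantum groups at complex roots of unity. We show that its answer is not governed by alcove geometry. For $\Sp_8$, a composition multiplicity in the cohomology of a family of line bundles goes up by one exactly when $x^2+(x+1)^2=a^2+b^2$. For all groups the multiplicities are bounded constructible functions of the weights, and for products of $\Sp_8$ they encode every system of Diophantine equations. The same equation, read modulo $p$, controls the cohomology of line bundles on the flag variety of $\Sp_8$ in characteristic $p$.
\end{abstract}
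\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$ and weight lattice $P$. Let $\check U_\zeta(\g)$ be the Lusztig form of the quantum group at a root of unity $\zeta$ of odd order $\ell$ greater than the Coxeter number. Much of its representation theory is controlled by the affine Weyl group. The characters of simple modules and of tilting modules are given by Kazhdan--Lusztig polynomials \cite{So97}, and the principal block is described by sheaves on the affine Grassmannian and on the Springer resolution \cite{ABG}. Recently Vu \cite{Vu} identified the derived category of the principal block of quantum Harish-Chandra bimodules with the homotopy category of affine Soergel bimodules, and with bimodules over the noncommutative Springer resolution of \cite{BM13}.

One basic family of modules has stayed outside this picture. For $\lambda\in P$, let $H^j_\zeta(\lambda)$ be the $j$-th derived induction of $\lambda$ from the Borel subalgebra \cite{APW1}. It is the quantum analog of the cohomology of a line bundle on the flag variety. The {\it Borel--Weil--Bott problem} asks for the composition multiplicities $[H^j_\zeta(\lambda):L_\zeta(\mu)]$.

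In characteristic $p$ the problem has been open since the 1970s, see \cite[Problem 2.6]{A23} and \cite{GRV}. Weights far from the walls of the Weyl chambers are treated in \cite{A86}, and Humphreys \cite{H86} proposed to approach the other weights through the alcove geometry of the affine Weyl group. Characters are known for $\mathrm{SL}_3$ \cite{D07}, and there are results for special families of weights in type $A$ \cite{RV,KMRR}. The quantum problem is the first approximation to the modular one. It has no higher $p$-adic digits and no exceptional primes, and in rank two Andersen and Kaneda \cite{AK} described the vanishing of quantum cohomology for $G_2$ by patterns of alcoves. It is therefore natural to hope for a Kazhdan--Lusztig type answer in terms of such patterns.

In this paper we show that alcove patterns do not suffice, and we determine which kind of equations take their place.

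{\bf The symplectic group:} Let $G=\Sp_{2r}$ with $r\geq4$, so that $P=\BZ^r$. We call
\[ n=(x,\,-x-1,\,a_3,\dots,a_r)\in\BZ^r \]
{\it admissible} if $x\geq1$ and the numbers $x,x+1,|a_3|,\dots,|a_r|$ are distinct and nonzero. Let $n^+$ be the dominant $W$-conjugate of $n$, and let $i(n)$ be the number of positive roots that pair negatively with $n$. Set
\begin{gather*}
\lambda(n)=\ell n+(1,1,0,\dots,0)-\rho,\qquad \mu(n)=\ell n^+-(\ell,\ell-1,1,0,\dots,0)-\rho,\\
\Phi_n(u)=(u^2-a_3^2)\cdots(u^2-a_r^2).
\end{gather*}

\begin{Thm}[Section \ref{ssec: proof main}]\label{thm: main}
There are integers $b_0,b_1\geq0$, depending only on $r$ and $\zeta$, such that for every admissible $n$
\[
[H^j_\zeta(\lambda(n)):L_\zeta(\mu(n))]=
\begin{cases} b_1+\kappa(n) & \text{if } j=i(n)-1,\\ b_0+\kappa(n)&\text{if } j=i(n),\\ 0&\text{otherwise.}\end{cases}
\]
Here $\kappa(n)=1$ if $\Phi_n(x)=\Phi_n(x+1)$, and $\kappa(n)=0$ otherwise. For $r=4$ this condition reads
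\[ x^2+(x+1)^2=a_3^2+a_4^2 .\]
\end{Thm}

For example, $6^2+7^2=9^2+2^2$. So the multiplicities in $H^5_\zeta$ and $H^6_\zeta$ are larger for $n=(6,-7,9,2)$ than for $n=(7,-8,10,3)$. The numbers $b_0+1$ and $b_1+1$ are multiplicities of baby Verma modules in a projective module. The same jumps occur for the regular weights $\ell n$, see Remark \ref{rem: regular}.

A subset of a lattice is {\it semilinear} if it is a finite Boolean combination of sets defined by linear inequalities and congruences. This includes all finite or periodic patterns of alcoves in polyhedral regions.

\begin{Cor}[Section \ref{ssec: parabola}]\label{cor: not semilinear}
For $G=\Sp_8$ and some $c$, the set of pairs $(\lambda,\mu)$ with $[H^5_\zeta(\lambda):L_\zeta(\mu)]=c$ is not semilinear. Its intersection with a suitable two-parameter linear family is the parabola $y=\binom t2$.
\end{Cor}

{\bf The shape of the general answer:} Polynomial equations always suffice. We call a subset of $P\times P_+$ {\it constructible} if it is a finite Boolean combination of zero sets of polynomials with integer coefficients.

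\begin{Thm}[Section \ref{ssec: constructible}]\label{thm: constructible}
Let $G$ be arbitrary. Fix $j$, a weight $\lambda_0$ and a restricted weight $\sigma$. The function
\[ (\mu,\nu)\longmapsto[H^j_\zeta(\lambda_0+\ell\mu):L_\zeta(\sigma+\ell\nu)] \]
on $P\times P_+$ is bounded, and its level sets are constructible.
\end{Thm}

For the alternating sum over $j$, linear equations are enough. For the individual degrees, no restriction on the equations is possible.

\begin{Thm}[Section \ref{ssec: universal}]\label{thm: universal}
Let $g_1,\dots,g_s\in\BZ[z_1,\dots,z_d]$. There are integers $k,e,c$ and affine maps $\lambda,\mu$ from $\BZ^{d+e}$ to the weight lattice of $G=(\Sp_8)^k$ with the following properties.

\noindent
(a) For all $z\in\BN^{d+e}$ the weight $\mu(z)$ is dominant and $[H^{5k}_\zeta(\lambda(z)):L_\zeta(\mu(z))]\leq c$.

\noindent
(b) Projection to $\BN^d$ maps the set of $z$ where equality holds bijectively onto the set of solutions of $g_1=\dots=g_s=0$ in $\BN^d$.
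\end{Thm}

Each single multiplicity can be computed. Simple questions about families cannot.

\begin{Cor}[Section \ref{ssec: universal}]\label{cor: undecidable}
There is a fixed group $G=(\Sp_8)^k$ for which no algorithm decides, given $c$ and affine maps $\lambda,\mu$, whether $[H^{5k}_\zeta(\lambda(z)):L_\zeta(\mu(z))]=c$ for some tuple $z$ of natural numbers.
\end{Cor}

{\bf Positive characteristic:} Let $\Bbbk$ be algebraically closed of characteristic $p$. We write $H^j_\Bbbk(\lambda)$ for the cohomology of a line bundle on the flag variety of $\Sp_{2r}$ over $\Bbbk$, and we put $\ell=p$ in the definitions of $\lambda(n)$ and $\mu(n)$.

\begin{Thm}[Section \ref{sec: char p}]\label{thm: char p}
Let $p\geq4r-2$, and let $n$ be admissible with $2\max_l|n_l|+2<p$.

\noindent
(a) The formula of Theorem \ref{thm: main} holds for $[H^j_\Bbbk(\lambda(n)):L_\Bbbk(\mu(n))]$, with constants depending only on $r$ and $p$, and with $\kappa(n)=1$ if and only if $\Phi_n(x)\equiv\Phi_n(x+1)\pmod p$.

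\noindent
(b) For $r=4$ and every large $p$, there is a weight $\lambda$ with coordinates $O(p^{3/2})$ such that $\ch H^5_\Bbbk(\lambda)\neq\ch H^5_\zeta(\lambda)$, where $\zeta$ has order $p$.
\end{Thm}

\subsection{Ideas of proof}
Applying $\Hom$ over the small quantum group from a projective module turns $H^j_\zeta(\lambda)$ into the cohomology of a homogeneous vector bundle on the complex flag variety. This reduction goes back to Andersen \cite{A80,A86}. The BGG resolution then computes the cohomology by a finite complex, as in \cite{LQ}. Its differentials are Shapovalov elements, which depend polynomially on the weight. This gives Theorem \ref{thm: constructible}.

The main difficulty is that these bundles are unknown in general. We find a projective module for $\Sp_{2r}$ whose bundle can be determined from its weights and from vanishing in rank one. It is a sum of line bundles and of one bundle $\CA$ of rank $4r-6$, whose weight diagram is a ladder. For admissible $n$, the complex of $\CA$ is a $1\times1$ matrix. We evaluate it as a sum over paths in the ladder, using the path model for Whittaker vectors of Di Francesco, Kedem and Turmunkh \cite{DKT}. The sum telescopes to a difference of two products, which is the source of the nonlinear equation. The proofs do not use the equivalences of \cite{ABG} or \cite{Vu}.

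\subsection{Further directions}

\subsubsection{Other types} Our examples are of type $C$. We do not know whether nonlinear equations occur for complex quantum groups of type $A$. An example for one $\mathrm{SL}_m$ should give Theorem \ref{thm: universal} for simple groups, by means of Levi subgroups.

\subsubsection{Vanishing} Our results concern composition factors and characters. We do not decide whether the set of $\lambda$ with $H^j_\zeta(\lambda)\neq0$ is semilinear.

\subsection{Outline}
Section \ref{sec: set up} recalls the facts that we use. Section \ref{sec: bundles} passes to vector bundles and proves Theorem \ref{thm: constructible}. In Section \ref{sec: A} we determine the bundle for the symplectic group, and in Section \ref{sec: cohomology} we compute its cohomology. The remaining results over $\BC$ are proved in Section \ref{sec: main}, and Theorem \ref{thm: char p} is proved in Section \ref{sec: char p}.

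\section{Set up}\label{sec: set up}

Fix $T\subset B\subset G$, where the roots of $B$ are the negative roots. Let $\fn$ be the nilradical of the Lie algebra of $B$, with Chevalley generators $f_i$ of weight $-\alpha_i$. We write $\sP_\alpha\supset B$ for the minimal parabolic subgroup of a simple root $\alpha$, and $|w|$ for the length of $w\in W$. Put $w\bullet\nu=w(\nu+\rho)-\rho$. Let $V(\nu)$ be the simple $G$-module with highest weight $\nu\in P_+$. A weight also denotes the corresponding one-dimensional $B$-module, and $H^j(N)=R^j\Ind_B^GN$ for a $B$-module $N$. If $G$ has a factor of type $G_2$, we assume that $3\nmid\ell$.

\subsection{Quantum groups}\label{ssec: facts}
Let $K$ be one of $B$, $\sP_\alpha$, $G$. Let $\Rep(K_\zeta)$ be the category of rational modules of type $1$ over the corresponding subalgebra of $\check U_\zeta(\g)$, and let $\fu(K)$ be the corresponding subalgebra of the small quantum group. Then $H^j_\zeta(\lambda)=R^j\Ind_{B_\zeta}^{G_\zeta}\lambda$. The Steinberg module is $\St=L_\zeta((\ell-1)\rho)$.

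We call a finite dimensional $\sQ\in\Rep(G_\zeta)$ {\it $\fu$-projective} if it is projective over $\fu(G)$. We use the following standard facts, see \cite{L90,APW1,APW2,AW} and \cite[Chapter II.H]{J}.

\begin{enumerate}
\item[(F1)] The quantum Frobenius map gives exact functors $\Fr^*:\Rep(K)\to\Rep(K_\zeta)$, compatible with restriction. The right adjoint of $\Fr^*$ is the functor of $\fu(K)$-invariants. The algebra $\fu(G)$ is free over $\fu(K)$.

\item[(F2)] For $\sigma$ restricted and $\nu\in P_+$ we have $L_\zeta(\sigma+\ell\nu)\cong L_\zeta(\sigma)\otimes\Fr^*V(\nu)$. The modules $L_\zeta(\sigma)$ are the pairwise nonisomorphic simple $\fu(G)$-modules.

\item[(F3)] If $\sQ$ is $\fu$-projective, then $\ch\sQ=\ch\St\cdot\sum_\eta m_\sQ(\eta)e^\eta$ for a $W$-invariant function $m_\sQ\geq0$. The module $\sQ$ has a filtration by baby Verma modules, and the one with highest weight $(\ell-1)\rho+\eta$ occurs $m_\sQ(\eta)$ times.

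\item[(F4)] For $\sigma$ restricted, the projective cover $\sQ(\sigma)$ of $L_\zeta(\sigma)$ restricts to its projective cover over $\fu(G)$. It has highest weight $2(\ell-1)\rho+w_0\sigma$, with multiplicity one.

\item[(F5)] We have $R^1\Ind_{B_\zeta}^{(\sP_\alpha)_\zeta}\lambda=0$ if $\langle\lambda+\rho,\alpha^\vee\rangle\geq0$, and $\Ind_{B_\zeta}^{(\sP_\alpha)_\zeta}\lambda=0$ if $\langle\lambda+\rho,\alpha^\vee\rangle\leq0$.
\end{enumerate}

\subsection{The BGG complex}
Let $M(\Lambda-\rho)$ be the Verma module of $\g$ with highest weight $\Lambda-\rho$ and generator $v$. Let $\chi:U(\fn)\to\BC$ be the algebra homomorphism with $\chi(f_i)=1$ for all $i$. It kills all root vectors of nonsimple roots.

Let $\beta$ be a positive root and $k\geq1$. Shapovalov \cite{Sh} constructed a polynomial map $\Lambda\mapsto\theta_{\beta,k}(\Lambda)\in U(\fn)_{-k\beta}$ on the hyperplane $\langle\Lambda,\beta^\vee\rangle=k$ such that
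\[ \theta_{\beta,k}(\Lambda)v \text{ is a singular vector},\qquad \chi(\theta_{\beta,k}(\Lambda))=1 .\]
This vector spans the space of singular vectors of its weight. See \cite[Sections 4.2, 4.12]{H08}.

\begin{Lem}\label{lem: BGG}
Let $N$ be a finite dimensional $B$-module and $\nu\in P_+$. Then $\Hom_G(V(\nu),H^j(N))$ is the $j$-th cohomology of a complex with terms
\[ C^j(N)=\bigoplus_{|w|=j}N_{w\bullet\nu}, \]
which is an exact functor of $N$. The differential has a component from $w$ to $w'$ only if $w'=s_\beta w$ for a positive root $\beta$. This component is $\pm\theta_{\beta,k}(\Lambda)$, where $\Lambda=w(\nu+\rho)$, $k=\langle\Lambda,\beta^\vee\rangle$, and the sign depends only on $w$ and $w'$.
\end{Lem}

\begin{proof}
We have $\Hom_G(V(\nu),H^j(N))=\Ext^j_B(V(\nu),N)$, and this group can be computed in the category of $T$-graded $U(\fn)$-modules. There the BGG resolution \cite{BGG}, with terms $\bigoplus_{|w|=j}M(w\bullet\nu)$, is a free resolution of $V(\nu)$. Its differentials are signed inclusions of submodules of $M(\nu)$. The submodule $M(w\bullet\nu)$ is generated by $u_wv$, where $u_w$ is a monomial in the $f_i$. If $u_{w'}=\theta u_w$, then $\chi(\theta)=1$, so $\theta=\theta_{\beta,k}(\Lambda)$.
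\end{proof}

\section{Reduction to homogeneous vector bundles}\label{sec: bundles}

\subsection{The modules $\CM(\sQ,\lambda)$}
For a $\fu$-projective module $\sQ$ and $\lambda\in P$, define the $B$-module
\[ \CM(\sQ,\lambda)=\Hom_{\fu(B)}(\sQ,\lambda). \]
We have $\CM(\sQ,\lambda+\ell\mu)=\CM(\sQ,\lambda)\otimes\mu$. By (F3), $\sQ$ is free over the negative part of $\fu(G)$, with $m_\sQ(\eta)$ generators of weight $(\ell-1)\rho+\eta$. Hence
\begin{equation}\label{eq: weights}
\dim\CM(\sQ,\lambda)_\eta=m_\sQ\big(\lambda-(\ell-1)\rho-\ell\eta\big).
\end{equation}

\begin{Prop}\label{prop: reduction}
For $K=\sP_\alpha$ or $K=G$, there is an isomorphism of $K$-modules
\[ \Hom_{\fu(K)}\big(\sQ,R^j\Ind_{B_\zeta}^{K_\zeta}\lambda\big)\cong R^j\Ind_B^K\CM(\sQ,\lambda). \]
In particular,
\begin{equation}\label{eq: multiplicity}
[H^j_\zeta(\lambda):L_\zeta(\sigma+\ell\nu)]=\big[H^j(\CM(\sQ(\sigma),\lambda)):V(\nu)\big].
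\end{equation}
\end{Prop}

\begin{proof}
The exact functors $\sQ\otimes\Fr^*(-)$ commute with restriction from $K$ to $B$. Taking right adjoints gives
\[ \Hom_{\fu(K)}(\sQ,-)\circ\Ind_{B_\zeta}^{K_\zeta}\cong\Ind_B^K\circ\Hom_{\fu(B)}(\sQ,-). \]
All four functors preserve injective objects, since their left adjoints are exact. The two $\Hom$ functors are exact by (F1). Passing to derived functors gives the isomorphism.

By (F2) and (F4), the exact functor $\Hom_{\fu(G)}(\sQ(\sigma),-)$ sends $L_\zeta(\sigma+\ell\nu)$ to $V(\nu)$ and kills all other simple modules. This gives \eqref{eq: multiplicity}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: constructible}}\label{ssec: constructible}
Put $\CM=\CM(\sQ(\sigma),\lambda_0)$. By \eqref{eq: multiplicity} and Lemma \ref{lem: BGG}, the multiplicity is the dimension of the $j$-th cohomology of a complex with terms $\bigoplus_{|w|=j}\CM_{w\bullet\nu-\mu}$. The weights $w\bullet\nu$ are distinct, so this dimension is at most $\dim\CM$.

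Divide $P\times P_+$ into finitely many pieces by recording, for each $w\in W$, whether $w\bullet\nu-\mu$ is a weight of $\CM$ and, if so, which one. Each piece is a Boolean combination of linear equations. On a piece the terms of the complex are constant, hence so is the Euler characteristic.

If the terms for $w$ and $w'=s_\beta w$ are both nonzero, then $k\beta$ is the difference of the two recorded weights. So $k$ is constant on the piece, and the differentials are matrices of polynomials in $\nu$. Their ranks are determined by the vanishing of minors. Finally, on lattice points a polynomial equation over $\BC$ is equivalent to finitely many equations over $\BZ$. \qed

\section{A bundle on the symplectic flag variety}\label{sec: A}

Let $G=\Sp_{2r}$ with $r\geq4$. Let $\ve_1,\dots,\ve_r$ be the standard orthonormal basis of $P$. The simple roots are $\alpha_i=\ve_i-\ve_{i+1}$ for $i<r$ and $\alpha_r=2\ve_r$. Put $m=2r-4$ and
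\begin{gather*}
\gamma=\ve_1+\ve_2,\qquad \xi=(\ell,\ell-1,1,0,\dots,0),\\
(\delta_1,\dots,\delta_m)=(\ve_3,\dots,\ve_r,-\ve_r,\dots,-\ve_3).
\end{gather*}
Thus $\lambda(n)=\ell n+\gamma-\rho$. We use this notation for all $n\in P$. Each difference $\delta_j-\delta_{j+1}$ is a simple root $\alpha_i$ with $i\geq3$.

\subsection{The ladder}
Let $\Gamma$ be the set of the $4r-6$ weights in the following diagram:
\begin{equation}\label{eq: ladder}
\begin{tikzcd}[column sep=small]
\gamma\arrow[r,"f_2"] & \ve_1+\delta_1\arrow[r,"f_3"]\arrow[d,"f_1"] & \ve_1+\delta_2\arrow[r,"f_4"]\arrow[d,"f_1"] & \cdots\arrow[r,"f_3"] & \ve_1+\delta_m\arrow[d,"f_1"] & \\
& \ve_2+\delta_1\arrow[r,"f_3"] & \ve_2+\delta_2\arrow[r,"f_4"] & \cdots\arrow[r,"f_3"] & \ve_2+\delta_m\arrow[r,"f_2"] & 0
\end{tikzcd}
\end{equation}
The labels along each row of the ladder are $f_3,\dots,f_r,\dots,f_3$. The arrows are exactly the pairs of elements of $\Gamma$ that differ by a simple root. No two elements of $\Gamma$ differ by $k\alpha_i$ with $k\geq2$.

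\begin{defi}
Let $\CA$ have a basis $\{v_\eta\}_{\eta\in\Gamma}$ of weight vectors. Put $f_iv_\eta=v_{\eta-\alpha_i}$ if $\eta-\alpha_i\in\Gamma$, and $f_iv_\eta=0$ otherwise.
\end{defi}

We have $f_i^2=0$, and generators of nonadjacent nodes commute. For adjacent nodes, $f_if_jf_i=0$ unless $(i,j)=(r-1,r)$. In that case each term of the Serre relation contains $f_{r-1}^2$. So all Serre relations hold, and $\CA$ is a $B$-module. The $\BZ$-span of the basis is stable under divided powers, so $\CA$ is defined over $\BZ$.

\subsection{The decomposition}

\begin{Prop}\label{prop: decomposition}
Let $\sQ$ be $\fu$-projective. Assume that $m_\sQ(\xi)=1$ and that $m_\sQ$ is supported on the weights of $V(\xi)$. Then, for all $n\in P$,
\[ \CM(\sQ,\lambda(n))\cong\big(\CA\oplus\BC_\gamma^{\oplus b_1}\oplus\BC_0^{\oplus b_0}\big)\otimes(n-\rho), \]
where $b_1=m_\sQ((1-\ell)\gamma)-1$ and $b_0=m_\sQ(\gamma)-1$.
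\end{Prop}

\begin{proof}
Put $\CM=\CM(\sQ,\lambda(\rho))$, so that $\CM(\sQ,\lambda(n))=\CM\otimes(n-\rho)$. By \eqref{eq: weights}, $\dim\CM_\eta=m_\sQ(\gamma-\ell\eta)$.

{\it Step 1: the weights.} The coordinates of a weight of $V(\xi)$ have absolute values at most $\ell$. The sum of these absolute values is even and at most $2\ell$.

Suppose that $\CM_\eta\neq0$. The first bound gives $\eta_1,\eta_2\in\{0,1\}$ and $\eta_l\in\{0,\pm1\}$ for $l\geq3$. The first two coordinates of $\gamma-\ell\eta$ are nonzero, so the second bound shows that at most one $\eta_l$ with $l\geq3$ is nonzero. Since $\ell$ is odd, $\sum_l\eta_l$ is even. Therefore $\eta\in\Gamma$.

For $a=1,2$, the weight $\gamma-\ell(\ve_a+\delta_j)$ is $W$-conjugate to $\xi$. Hence $\CM_{\ve_a+\delta_j}$ is one-dimensional.

{\it Step 2: every arrow of \eqref{eq: ladder}, except possibly the last one, is surjective on $\CM$.} Such an arrow has the form $\eta\to\eta-\alpha$ with $\langle\eta,\alpha^\vee\rangle=1$. Choose $n$ with $\langle n,\alpha^\vee\rangle=0$. Then $\langle\lambda(n)+\rho,\alpha^\vee\rangle=\langle\gamma,\alpha^\vee\rangle\geq0$. By (F5) and Proposition \ref{prop: reduction},
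\[ R^1\Ind_B^{\sP_\alpha}(\CM\otimes(n-\rho))=0. \]
This module can be computed in the Levi subgroup of $\sP_\alpha$. If the arrow were not surjective, the character $\eta-\alpha$ would be a quotient of $\CM$ over the Borel subgroup of the Levi. But $\langle\eta-\alpha+n-\rho,\alpha^\vee\rangle=-2$, so the character $\eta-\alpha+n-\rho$ has nonzero $R^1\Ind$. This is a contradiction, because $R^1\Ind$ is right exact in rank one.

{\it Step 3: the last arrow is injective.} Its source has weight $\ve_2+\delta_m=\alpha_2$. Choose $n$ with $\langle n,\alpha_2^\vee\rangle=-1$. Then $\langle\lambda(n)+\rho,\alpha_2^\vee\rangle=1-\ell<0$, so
\[ \Ind_B^{\sP_{\alpha_2}}(\CM\otimes(n-\rho))=0. \]
If $f_2\CM_{\alpha_2}=0$, then $\CM_{\alpha_2}$ is a submodule over the Borel subgroup of the Levi. Since $\langle\alpha_2+n-\rho,\alpha_2^\vee\rangle=0$, the induced module is then nonzero, a contradiction.

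{\it Step 4.} By Step 2, we can choose $v_\gamma\in\CM_\gamma$ with $f_2v_\gamma\neq0$. Apply the arrows of \eqref{eq: ladder} to $v_\gamma$. All resulting vectors are nonzero by Steps 2 and 3. They do not depend on the path, because $f_1$ commutes with $f_i$ for $i\geq3$. So they span a submodule isomorphic to $\CA$.

A complement is given by the kernel of $f_2$ on $\CM_\gamma$ together with any complement to $f_2\CM_{\alpha_2}$ in $\CM_0$. Both spaces are killed by all $f_i$.
\end{proof}

\section{Cohomology of the bundle}\label{sec: cohomology}

\subsection{A path formula}
For $\Lambda\in\mathfrak h^*$ and $\eta$ in the root lattice, put
\[ d(\eta)=(\Lambda,\eta)-\tfrac12(\eta,\eta). \]
The next lemma is the residue at $d(\gamma)=0$ of the path formula for Whittaker vectors in \cite{DKT}. We include the proof.

\begin{Lem}\label{lem: paths}
Assume that $d(\gamma)=0$ and that $d(\eta)\neq0$ for $0<\eta<\gamma$. Set
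\[ \Theta=\sum_{\alpha_{i_1}+\dots+\alpha_{i_k}=\gamma}\frac{f_{i_k}\cdots f_{i_1}}{d(\alpha_{i_1})\,d(\alpha_{i_1}+\alpha_{i_2})\cdots d(\alpha_{i_1}+\dots+\alpha_{i_{k-1}})}. \]
Then $\Theta$ is a scalar multiple of $\theta_{\gamma,1}(\Lambda)$.
\end{Lem}

\begin{proof}
Scale the raising operators $e_j$ so that $[e_j,f_j]$ acts on vectors of weight $\mu$ by $(\mu,\alpha_j)$. In $M(\Lambda-\rho)$, put $u_0=v$, and put $u_\eta=0$ unless $\eta\geq0$. Define recursively
\[ \tilde u_\eta=\sum_if_iu_{\eta-\alpha_i}\quad(\eta\leq\gamma),\qquad u_\eta=\tilde u_\eta/d(\eta)\quad(0<\eta<\gamma). \]
We claim that $e_j\tilde u_\eta=d(\eta)u_{\eta-\alpha_j}$. By induction $e_ju_{\eta-\alpha_i}=u_{\eta-\alpha_i-\alpha_j}$, so
\[ e_j\tilde u_\eta=\big(d(\eta-\alpha_j)+(\Lambda-\rho-\eta+\alpha_j,\alpha_j)\big)u_{\eta-\alpha_j}=d(\eta)u_{\eta-\alpha_j}. \]
The second equality uses $(\rho,\alpha_j)=\frac12(\alpha_j,\alpha_j)$. Hence $\Theta v=\tilde u_\gamma$ is killed by all $e_j$.
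\end{proof}

We will compare $\CA$ with $\CV=V\otimes\ve_2$, where $V=V(\ve_1)$ is the natural module. The weights of $\CV$ form the chain
\[ \gamma\to2\ve_2\to\ve_2+\delta_1\to\dots\to\ve_2+\delta_m\to0\to\ve_2-\ve_1. \]
Choose an integral basis $\{v_\eta\}$ of $\CV$ in which all these arrows have coefficient $1$.

For $n=(x,-x-1,a_3,\dots,a_r)\in\BC^r$, put $\Lambda=n+\gamma=(x+1,-x,a_3,\dots,a_r)$. These points $\Lambda$ form the hyperplane $\langle\Lambda,\gamma^\vee\rangle=1$. For $N=\CA$ or $N=\CV$, define a polynomial $\theta_N(n)$ by
\[ \theta_{\gamma,1}(\Lambda)v_\gamma=\theta_N(n)v_0 .\]

\begin{Lem}\label{lem: ratio}
We have
\[ (2x+1)\,\Phi_n(x+1)\,\theta_\CA(n)=2x\,\big(\Phi_n(x)-\Phi_n(x+1)\big)\,\theta_\CV(n). \]
\end{Lem}

\begin{proof}
Both sides are polynomials, so we may assume that $n$ is generic. No element $0<\eta<\gamma$ of the root lattice is proportional to $\gamma$. Hence Lemma \ref{lem: paths} applies. Put
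\[ s_j=d(\ve_2-\delta_j)=-x-1-(n,\delta_j),\qquad t_j=d(\ve_1-\delta_j)=x-(n,\delta_j). \]
Then $t_j-s_j=2x+1$, $\prod_js_j=\Phi_n(x+1)$ and $\prod_jt_j=\Phi_n(x)$.

In $\CV$ there is one path from $\gamma$ to $0$. Since $d(\alpha_1)=2x$, we get
\[ \Theta v_\gamma=\frac{1}{2x\,\Phi_n(x)}\,v_0 .\]
In particular $\Theta\neq0$.

In $\CA$ there is one path for each rung $k$ of the ladder. The weight $\ve_1+\delta_j$ contributes the denominator $s_j$, and $\ve_2+\delta_j$ contributes $t_j$. So the $k$-th path contributes
\[ \frac{1}{s_1\cdots s_k\,t_k\cdots t_m}=\frac{T_k-T_{k-1}}{2x+1},\qquad\text{where}\quad T_k=\frac1{s_1\cdots s_k\,t_{k+1}\cdots t_m}. \]
Summing over $1\leq k\leq m$ gives
\[ \Theta v_\gamma=\frac1{2x+1}\left(\frac1{\Phi_n(x+1)}-\frac1{\Phi_n(x)}\right)v_0 .\]
The ratio of the two coefficients equals $\theta_\CA(n)/\theta_\CV(n)$.
\end{proof}

\subsection{The cohomology}

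\begin{Prop}\label{prop: cohomology}
Let $n$ be admissible and $\nu=n^+-\rho$. If $\Phi_n(x)\neq\Phi_n(x+1)$, then $\CA\otimes(n-\rho)$ has no cohomology. Otherwise its cohomology is $V(\nu)$ in degrees $i(n)-1$ and $i(n)$, and zero in all other degrees.
\end{Prop}

\begin{proof}
The weight $n$ is regular. Write $n=wn^+$, so that $|w|=i(n)$. Since $\langle n,\gamma^\vee\rangle=-1$, we have $n+\gamma=s_\gamma n$, and the root $-w^{-1}\gamma$ is simple. Hence $|s_\gamma w|=i(n)-1$.

The first two coordinates of $n+\ve_a+\delta_j$ add up to zero, so these weights are singular. By Lemma \ref{lem: BGG}, only $V(\nu)$ can occur in the cohomology of $\CA\otimes(n-\rho)$, and its complex is
\[ \BC v_\gamma\xrightarrow{\ \pm\theta_\CA(n)\ }\BC v_0 \]
in degrees $i(n)-1$ and $i(n)$.

The two remaining weights $n+2\ve_2$ and $n+\ve_2-\ve_1$ coming from $\CV$ have squared norm $(n,n)-4x$. So they are not conjugate to $n$, and the complex of $\CV\otimes(n-\rho)$ for $\nu$ has the same form, with $\theta_\CV(n)$ in place of $\theta_\CA(n)$. On the other hand,
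\begin{equation}\label{eq: V acyclic}
H^j(\CV\otimes(n-\rho))=V\otimes H^j(n+\ve_2-\rho)=0\qquad\text{for all }j,
\end{equation}
because $n+\ve_2$ is singular. Thus $\theta_\CV(n)\neq0$.

For admissible $n$ the numbers $2x$, $2x+1$ and $\Phi_n(x+1)$ are nonzero. By Lemma \ref{lem: ratio}, $\theta_\CA(n)=0$ if and only if $\Phi_n(x)=\Phi_n(x+1)$.
\end{proof}

\section{Main results}\label{sec: main}

\subsection{Proof of Theorem \ref{thm: main}}\label{ssec: proof main}
In the basis of fundamental weights, $\xi$ has coordinates $(1,\ell-2,1,0,\dots,0)$. So $\sigma=(\ell-1)\rho-\xi$ is restricted, and $\mu(n)=\sigma+\ell\nu$ with $\nu=n^+-\rho$.

Since $w_0=-1$, the highest weight of $\sQ(\sigma)$ is $(\ell-1)\rho+\xi$. By (F3) and (F4), the module $\sQ(\sigma)$ satisfies the assumptions of Proposition \ref{prop: decomposition}. By Bott's theorem, the summands $\BC_\gamma$ and $\BC_0$ contribute $V(\nu)$ in degrees $i(n)-1$ and $i(n)$, respectively. The formula now follows from \eqref{eq: multiplicity} and Proposition \ref{prop: cohomology}. For $r=4$,
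\[ \Phi_n(x+1)-\Phi_n(x)=(2x+1)\big(x^2+(x+1)^2-a_3^2-a_4^2\big).\qed \]

\begin{Rem}\label{rem: regular}
The weight $\lambda(n)$ lies in the closure of the alcove containing the regular weight $\ell n$. The translation functor onto its facet is exact and sends $H^j_\zeta(\ell n)$ to $H^j_\zeta(\lambda(n))$. It sends simple modules to simple modules or to zero, and exactly one simple module $L_\zeta(\mu')$ goes to $L_\zeta(\mu(n))$. See \cite[II.7.11, II.7.15]{J} and \cite[Section 8]{APW1}. Hence Theorem \ref{thm: main} also computes $[H^j_\zeta(\ell n):L_\zeta(\mu')]$. When $n$ lies in the root lattice, these modules belong to the principal block.
\end{Rem}

\subsection{Proof of Corollary \ref{cor: not semilinear}}\label{ssec: parabola}
Let $r=4$. For $t,y\in\BN$, put
\[ n(t,y)=(y+4t+6,\ -y-4t-7,\ y+5t+9,\ y+3t+2). \]
Here $a_3>x+1>x>a_4>0$. So $n(t,y)$ is admissible, $i(n(t,y))=6$, and both $\lambda(n(t,y))$ and $\mu(n(t,y))$ are affine functions of $(t,y)$. With $u=t+3$ we have $a_3=x+u$ and $a_4=x-u-1$. Therefore
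\begin{equation}\label{eq: parabola}
x^2+(x+1)^2-a_3^2-a_4^2=4x-2u(u+1)=4\left(y-\binom t2\right).
\end{equation}
By Theorem \ref{thm: main}, $L_\zeta(\mu(n(t,y)))$ occurs in $H^j_\zeta(\lambda(n(t,y)))$ at most for $j=5,6$. Its multiplicity for $j=5$ is
\begin{equation}\label{eq: gadget}
b_1+1\ \text{ if } y=\tbinom t2,\qquad b_1\ \text{ otherwise.}
\end{equation}

Preimages of semilinear sets under affine maps are semilinear. An infinite semilinear subset of $\BN^2$ contains an infinite arithmetic progression \cite{GS}, and the parabola contains none. \qed

\subsection{Proofs of Theorem \ref{thm: universal} and Corollary \ref{cor: undecidable}}\label{ssec: universal}
By a {\it form} we mean an affine function with coefficients in $\BN$. All variables range over $\BN$.

{\it Step 1:} Move the negative terms of each $g_i$ to the other side of the equation, and introduce a new variable for each intermediate product. The system becomes a system of equations of the two kinds $z=tt'$, where $z,t,t'$ are variables, and $L=L'$, where $L,L'$ are forms.

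Using new variables $u,u'$, replace $z=tt'$ by
\[ u=\tbinom t2,\qquad u'=\tbinom{t'}2,\qquad z+u+u'=\tbinom{t+t'}2 .\]
Using a new variable $u$, replace $L=L'$ by
\[ u+L=\tbinom{L+2}2,\qquad u+L'=\tbinom{L+2}2 .\]
Since $\binom{L+2}2\geq L$, this loses no solutions. In each step the new variables are uniquely determined by the old ones. We obtain a system
\[ Y_h(z)=\tbinom{T_h(z)}2,\qquad 1\leq h\leq k,\quad z\in\BN^{d+e}, \]
in which $Y_h$ and $T_h$ are forms. Its solutions project bijectively onto those of the original system.

{\it Step 2:} Let $G=(\Sp_8)^k$. Let $\lambda(z)$ and $\mu(z)$ have $h$-th components $\lambda(n_h)$ and $\mu(n_h)$, where $n_h=n(T_h(z),Y_h(z))$. Derived induction for a product satisfies the K\"unneth formula, and simple modules are outer tensor products. In each factor only the degrees $5$ and $6$ contribute, so
\[ [H^{5k}_\zeta(\lambda(z)):L_\zeta(\mu(z))]=\prod_{h=1}^k\big(b_1+\kappa(n_h)\big). \]
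By \eqref{eq: gadget}, this is at most $c=(b_1+1)^k$, with equality exactly on the solutions of the system. This proves Theorem \ref{thm: universal}.

{\it Step 3:} By Matiyasevich's theorem \cite{M}, there is a polynomial $g(z_1,\dots,z_d)$ such that the set of first coordinates of its zeros in $\BN^d$ is not recursive. Apply Theorem \ref{thm: universal} to $g$ and substitute natural numbers for $z_1$. The group does not change, and an algorithm as in Corollary \ref{cor: undecidable} would decide membership in this set. \qed

\section{Positive characteristic}\label{sec: char p}

Let $G=\Sp_{2r}$ over $\Bbbk$ and $p\geq4r-2$. Replace $\ell$ by $p$, $K_\zeta$ by $K$, and $\fu(K)$ by the Frobenius kernel of $K$. The analogs of (F1)--(F5) hold, see \cite[II.3.17, II.5.2, II.11]{J}. In (F2) the module $V(\nu)$ becomes $L_\Bbbk(\nu)$. In (F4) the module $\sQ(\sigma)$ is the lift to $G$ of the projective cover over the Frobenius kernel. This lift exists because $p$ is at least twice the Coxeter number minus two \cite[II.11.11]{J}.

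Propositions \ref{prop: reduction} and \ref{prop: decomposition} remain true with the same proofs. For the second one, note that the distribution algebra of the unipotent radical of $B$ is generated by the divided powers $f_i^{(k)}$. For $k\geq2$ these act by zero on any module with weights in $\Gamma$.

\begin{Prop}\label{prop: cohomology p}
Let $n$ be admissible with $2\max_l|n_l|+2<p$, and let $\nu=n^+-\rho$. If $\Phi_n(x)\not\equiv\Phi_n(x+1)\pmod p$, then $\CA_\Bbbk\otimes(n-\rho)$ has no cohomology. Otherwise its cohomology is $L_\Bbbk(\nu)$ in degrees $i(n)-1$ and $i(n)$, and zero in all other degrees.
\end{Prop}

\begin{proof}
We work over $R=\BZ_{(p)}$. Let $N$ be $\CA_R$ or $\CV_R$. For every weight $\eta$ of $N$ and every root $\beta$ we have $|\langle n+\eta,\beta^\vee\rangle|<p$. So Bott's theorem holds over $\Bbbk$ for the line bundle $n+\eta-\rho$, by \cite[II.5.5]{J}. Over $R$, the cohomology of this line bundle is therefore zero if $n+\eta$ is singular. Otherwise it lies in one degree, where it is a lattice with simple reduction.

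Normalize the Casimir element so that it acts on this lattice by $(n+\eta,n+\eta)$. The only eigenvalues that occur are $(n,n)$ and, for $N=\CV_R$, possibly $(n,n)-4x$. Their difference is a unit in $R$. So we may project the spectral sequence of the weight filtration of $N\otimes(n-\rho)$ to the generalized eigenspace of $(n,n)$. For $N=\CA_R$ nothing is lost.

Two terms remain, with one differential
\[ d_N:H_R^{i(n)-1}(n+\gamma-\rho)\longrightarrow H_R^{i(n)}(n-\rho), \]
whose formation commutes with base change. Its source and target do not depend on $N$. The map $d_\CV$ is an isomorphism, because \eqref{eq: V acyclic} holds over $R$. Over $\BC$, the functoriality in Lemma \ref{lem: BGG} shows that $d_N$ is $\theta_N(n)$ times a map that does not depend on $N$. By Lemma \ref{lem: ratio},
\[ d_\CA=\frac{2x\,\big(\Phi_n(x)-\Phi_n(x+1)\big)}{(2x+1)\,\Phi_n(x+1)}\;d_\CV .\]
The integers $2x$, $2x+1$ and $x+1\pm a_l$ are nonzero and have absolute value less than $p$. So $d_\CA\otimes\Bbbk$ is zero if $p$ divides $\Phi_n(x)-\Phi_n(x+1)$, and is an isomorphism otherwise.
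\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: char p}]
(a) Argue as in Section \ref{ssec: proof main}, with Proposition \ref{prop: cohomology p} in place of Proposition \ref{prop: cohomology}.

\noindent
(b) Let $t$ be minimal with $\binom t2\geq p$, and put $y=\binom t2-p$. Then $0\leq y<t$ and $t=O(p^{1/2})$. So $n=n(t,y)$ has coordinates $O(p^{1/2})$, and it satisfies the bound of Proposition \ref{prop: cohomology p} for large $p$. By \eqref{eq: parabola}, the integer $\Phi_n(x+1)-\Phi_n(x)$ is a nonzero multiple of $p$. Put $\lambda=\lambda(n)$.

In both the modular and the quantum setting, take $\sQ=\St\otimes W(\xi)$, where $W(\xi)$ is the Weyl module. Then $m_\sQ$ is the weight multiplicity function of $V(\xi)$. So Proposition \ref{prop: decomposition} applies, with the same $b_1$ in both settings. By Propositions \ref{prop: reduction}, \ref{prop: cohomology} and \ref{prop: cohomology p}, the space $\Hom_{\fu(G)}(\sQ,H^5(\lambda))$ has dimension $b_1\dim V(\nu)$ for the quantum group and $(b_1+1)\dim V(\nu)$ over $\Bbbk$.

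This dimension is determined by $\ch H^5(\lambda)$, by the same rule in both settings. Indeed, it equals $\dim X'/\dim\St$, where $X'$ is the summand of $X=W(\xi)^*\otimes H^5(\lambda)$ whose composition factors have highest weights in $pP-\rho$. By the linkage principle, $\ch X'$ is obtained by expanding $\ch X$ in Weyl characters and keeping the terms with highest weight in $pP-\rho$. Hence $\ch H^5_\Bbbk(\lambda)\neq\ch H^5_\zeta(\lambda)$.
\end{proof}

\begin{thebibliography}{KMRR}

\bibitem[A80]{A80} H.~H. Andersen, \emph{The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math. 112 (1980).

\bibitem[A86]{A86} H.~H. Andersen, \emph{On the generic structure of cohomology modules for semisimple algebraic groups}, Trans. Amer. Math. Soc. 295 (1986).

\bibitem[A23]{A23} H.~H. Andersen, \emph{Representation theory via cohomology of line bundles}, Transform. Groups 28 (2023); arXiv:2201.01052.

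\bibitem[AK]{AK} H.~H. Andersen, M. Kaneda, \emph{Cohomology of line bundles on the flag variety for type $G_2$}, J. Pure Appl. Algebra 216 (2012); arXiv:1107.3055.

\bibitem[APW1]{APW1} H.~H. Andersen, P. Polo, K. Wen, \emph{Representations of quantum algebras}, Invent. Math. 104 (1991).

\bibitem[APW2]{APW2} H.~H. Andersen, P. Polo, K. Wen, \emph{Injective modules for quantum algebras}, Amer. J. Math. 114 (1992).

\bibitem[AW]{AW} H.~H. Andersen, K. Wen, \emph{Representations of quantum algebras. The mixed case}, J. Reine Angew. Math. 427 (1992).

\bibitem[ABG]{ABG} S. Arkhipov, R. Bezrukavnikov, V. Ginzburg, \emph{Quantum groups, the loop Grassmannian, and the Springer resolution}, J. Amer. Math. Soc. 17 (2004).

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand, S.~I. Gelfand, \emph{Differential operators on the base affine space and a study of $\g$-modules}, in: Lie groups and their representations, Halsted, 1975.

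\bibitem[BM]{BM13} R. Bezrukavnikov, I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).

\bibitem[DKT]{DKT} P. Di Francesco, R. Kedem, B. Turmunkh, \emph{A path model for Whittaker vectors}, arXiv:1407.8423.

\bibitem[D]{D07} S. Donkin, \emph{The cohomology of line bundles on the three-dimensional flag variety}, J. Algebra 307 (2007).

\bibitem[GRV]{GRV} Z. Gao, C. Raicu, K. VandeBogert, \emph{Some questions arising from the study of cohomology on flag varieties}, arXiv:2308.04334.

\bibitem[GS]{GS} S. Ginsburg, E.~H. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. 16 (1966).

\bibitem[H86]{H86} J.~E. Humphreys, \emph{Cohomology of $G/B$ in characteristic $p$}, Adv. Math. 59 (1986).

\bibitem[H08]{H08} J.~E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.

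\bibitem[J]{J} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KMRR]{KMRR} A. Kyomuhangi, E. Marangone, C. Raicu, E. Reed, \emph{Cohomology characters on the incidence correspondence}, arXiv:2609.01371.

\bibitem[LQ]{LQ} A. Lachowska, Y. Qi, \emph{The center of small quantum groups I: the principal block in type $A$}, Int. Math. Res. Not. (2018).

\bibitem[L]{L90} G. Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata 35 (1990).

\bibitem[M]{M} Yu.~V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[RV]{RV} C. Raicu, K. VandeBogert, \emph{Stable sheaf cohomology on flag varieties}, arXiv:2306.14282.

\bibitem[Sh]{Sh} N.~N. Shapovalov, \emph{On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl. 6 (1972).

\bibitem[So]{So97} W. Soergel, \emph{Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory 1 (1997).

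\bibitem[Vu]{Vu} T. Vu, \emph{Quantum Harish-Chandra bimodules at roots of unity and affine Hecke category}, arXiv:2606.26331.

\end{thebibliography}
\end{document}
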